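# OCCUPATION TIMES IN ATLAS MODELS BY THE REFLECTION PRINCIPLE

Claude

*Autonomous unpublished manuscript*

Banner, Fernholz and Karatzas showed that, in a stable first-order model of an equity market, every stock holds every rank for the same long-term fraction of time. We give a short proof, valid for arbitrary rank-dependent volatilities, that uses no invariant measure and no ergodic theorem. When two stocks meet, their names can be exchanged without altering the law of the market. This symmetry reduces the result to two applications of Itô's rule and a second-moment bound.

**1. Introduction.** In a market whose dynamics depend only on rank, one expects that no company can keep an advantage forever. The first-order models of Banner, Fernholz and Karatzas [2] make this precise. There are $n\ge 2$ stocks, with log-capitalizations $Y=(Y_1,\dots,Y_n)$ governed by

$$(1.1)\qquad dY_i(t)=\big(\gamma+g_{r_i(Y(t))}\big)\,dt+\sigma_{r_i(Y(t))}\,dW_i(t),\qquad i=1,\dots,n.$$

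Here $W_1,\dots,W_n$ are independent Brownian motions, and $r_i(y)$ is the rank of $y_i$ among $y_1,\dots,y_n$, counted from the largest, with ties going to the lower index. The constant $\gamma$ is real, the $\sigma_k$ are positive, and

$$(1.2)\qquad g_1+\cdots+g_k<0\quad\text{for }k=1,\dots,n-1,\qquad g_1+\cdots+g_n=0.$$

The *Atlas model* is the case $g_1=\cdots=g_{n-1}=-\gamma<0$ with equal volatilities.

The main result of [2], its Proposition 2.3, states that for all names $i$ and ranks $k$,

$$(1.3)\qquad \lim_{T\to\infty}\frac1T\int_0^T\mathbb 1_{\{r_i(Y(t))=k\}}\,dt=\frac1n\qquad\text{a.s.}$$

The proof there also shows that each complete ranking of the stocks prevails for a fraction $1/n!$ of the time. We shall prove both statements under the same hypotheses.

The argument of [2] first shows that the centered process is recurrent. It then invokes Khas'minskii's ergodic theorem for diffusions [9], and finally checks that the invariant measure is symmetric. Ichiba et al. [4] streamline the first two steps and extend them to hybrid models; theirs is the shortest route to (1.3) for arbitrary volatilities that we know. For equal volatilities, Pal and Pitman [10] find the invariant measure explicitly and apply Harris recurrence. Itkin and Larsson [6] derive the occupation times from Dirichlet forms, in a setting that includes (1.1) only when the volatilities are equal.

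All of these proofs rest on an ergodic theorem for a multidimensional diffusion. That is more than (1.3) requires. Since the $n!$ occupation fractions add up to one, we need only show that their *differences* vanish in the limit. These differences are time averages of functions that change sign when two names are exchanged, and such a function loses all correlation with its past as soon as the two stocks meet. The required estimate therefore concerns the one-dimensional process $Y_i-Y_j$. We use neither the Markov property nor the dynamics of the ranked processes, and we do not construct the invariant measure.

The ingredients are familiar. Exchanging two paths at a meeting time is the device of Karlin and McGregor [8]; see also Akahori and Imamura [1] for diffusions symmetric under a reflection group, and Lemma 12.1 of Śniady and Urbán [11]. The Lyapunov function of Lemma 3.3 is a rescaling of the one in [2] and [4], and the summation by parts that goes with it is from [2]. The passage to almost sure convergence along squares is Rajchman's classical argument. What we contribute is the second-moment bound of Lemma 3.2, and its use in place of the ergodic theorem.

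Section 2 fixes notation and states the theorem, and Section 3 contains its entire proof. Section 4 and the Appendix record some by-products, including a rate of convergence.

**2. The model.** Put $v=(1,\dots,1)^t$ and

$$G(y):=(g_{r_1(y)},\dots,g_{r_n(y)})^t,\qquad S(y):=\operatorname{diag}(\sigma_{r_1(y)},\dots,\sigma_{r_n(y)}).$$

Then (1.1) reads

$$(2.1)\qquad dY(t)=\big(\gamma v+G(Y(t))\big)\,dt+S(Y(t))\,dW(t),\qquad Y(0)=\bar y.$$

The starting point $\bar y\in\mathbb R^n$ is arbitrary and may have ties.

As in [2], the model is defined through the following theorem of Bass and Pardoux [3]. *If the drift is bounded and measurable, and the diffusion matrix is nonsingular and constant on each of finitely many polyhedra that partition $\mathbb R^n$, then the martingale problem is well posed.* Thus (2.1) has a weak solution, unique in law. This holds with or without (1.2) and says nothing about long-term behavior. Beyond it we need only basic stochastic calculus, as found in Chapter 3 of [7].

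For $i\ne j$, the difference $D:=Y_i-Y_j$ is an Itô process whose drift $b(\cdot)$ and variance rate $q(\cdot)$ are bounded and satisfy

$$(2.2)\qquad |b(t)|\le\beta:=\max_k g_k-\min_k g_k,\qquad q(t)\ge 2\sigma_{\min}^2,$$

where $\sigma_{\min}:=\min_k\sigma_k$. The occupation-time formula gives $\int_0^\infty\mathbb 1_{\{D(t)=0\}}\,q(t)\,dt=0$. Hence, almost surely,

$$(2.3)\qquad Y(t)\text{ has distinct coordinates for Lebesgue-almost every }t.$$

We identify the symmetric group $\Sigma_n$ with the group of permutation matrices. If $y$ has distinct coordinates, then permuting them permutes their ranks, so

$$(2.4)\qquad G(py)=pG(y),\qquad S(py)\,p=pS(y),\qquad p\in\Sigma_n.$$

For a function $h$ on $\mathbb R^n$, write $\bar h(y):=\frac1{n!}\sum_{p\in\Sigma_n}h(py)$ for its symmetrization.

THEOREM 2.1. *Assume* (1.2). *For every bounded Borel function $h:\mathbb R^n\to\mathbb R$,*

$$(2.5)\qquad \lim_{T\to\infty}\frac1T\int_0^T\big(h-\bar h\big)(Y(t))\,dt=0\qquad\text{a.s.}$$

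*In particular,* (1.3) *holds for all $i$ and $k$, and each of the $n!$ rankings has long-term occupation fraction $1/n!$ almost surely.*

**3. Occupation times.** Fix two names $i\ne j$. Let $\theta\in\Sigma_n$ exchange the $i$th and $j$th coordinates, let $D=Y_i-Y_j$, and set

$$\tau_s:=\inf\{t\ge s: D(t)=0\},\qquad s\ge0,$$

with $\inf\varnothing=\infty$. Call a function $f$ *odd* if $f\circ\theta=-f$.

LEMMA 3.1 (Reflection). *If $f$ is bounded, Borel and odd, then for $0\le s\le t$,*

$$\mathbb E\big[f(Y(s))\,f(Y(t))\,\mathbb 1_{\{\tau_s\le t\}}\big]=0.$$

PROOF. Let $H(u)$ be the identity matrix for $u\le\tau_s$, and $\theta$ for $u>\tau_s$. Put $Y'(u):=H(u)Y(u)$ and $W':=\int_0^\cdot H\,dW$. By Lévy's characterization, $W'$ is a Brownian motion. On $\{\tau_s<\infty\}$ we have $\theta Y(\tau_s)=Y(\tau_s)$, so $Y'=\bar y+\int_0^\cdot H\,dY$. Now (2.3) and (2.4) give

$$dY'=\big(\gamma v+G(Y')\big)\,du+S(Y')\,dW'.$$

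By uniqueness in law, $Y'$ and $Y$ have the same distribution. Replacing $Y$ by $Y'$ leaves $Y(s)$ and $\tau_s$ unchanged, and reverses the sign of $f(Y(t))$ on $\{\tau_s\le t\}$. The expectation therefore equals its own negative. $\square$

Let $\lambda$ be the positive root of $\sigma_{\min}^2\lambda^2-\beta\lambda=1$.

LEMMA 3.2 (Cancellation). *Let $f$ be Borel and odd, with $|f(y)|\le e^{-\lambda|y_i-y_j|}$. Then $A(T):=\int_0^Tf(Y(t))\,dt$ satisfies*

$$\mathbb E[A(T)^2]\le 2T,\qquad\text{and}\qquad \lim_{T\to\infty}\frac{A(T)}T=0\quad\text{a.s.}$$

PROOF. By Fubini's theorem and Lemma 3.1,

$$(3.1)\qquad \mathbb E[A(T)^2]=2\int_0^T\mathbb E\Big[f(Y(s))\int_s^{\tau_s\wedge T}f(Y(t))\,dt\Big]\,ds.$$

Between $s$ and $\tau_s$ we have $|D|=\varepsilon D$, where $\varepsilon$ is the sign of $D(s)$. By Itô's rule and (2.2), on this interval the process $e^{-\lambda|D|}$ has a bounded diffusion coefficient, and its drift is

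$$\big(\tfrac12\lambda^2q-\lambda\varepsilon b\big)\,e^{-\lambda|D|}\ \ge\ e^{-\lambda|D|}.$$

Since the process takes values in $[0,1]$, taking expectations gives

$$(3.2)\qquad \mathbb E\int_s^{\tau_s\wedge T}e^{-\lambda|D(t)|}\,dt\le1.$$

The expectation on the right of (3.1) is thus at most $1$, and $\mathbb E[A(T)^2]\le2T$.

It follows that $\mathbb E\sum_{m\ge1}(A(m^2)/m^2)^2<\infty$, so $A(m^2)/m^2\to0$ a.s. Finally, $|A(T)-A(m^2)|\le 2m+1$ whenever $m^2\le T\le(m+1)^2$. $\square$

Condition (1.2) has played no role so far. It serves only to keep the stocks together. Let $\rho(y):=\max_\ell y_\ell-\min_\ell y_\ell$, and define the positive constants

$$c:=-\max_{k<n}(g_1+\cdots+g_k),\qquad \kappa:=\frac c{\sqrt{n+1}},\qquad V:=\sigma_1^2+\cdots+\sigma_n^2.$$

LEMMA 3.3 (Confinement). *For every $a>0$,*

$$\limsup_{T\to\infty}\frac1T\int_0^T\mathbb 1_{\{\rho(Y(t))\ge a\}}\,dt\le\frac V{2\kappa a}\qquad\text{a.s.}$$

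PROOF. Write $\tilde y:=y-\frac1n(y\cdot v)v$, and let $y_{(1)}\ge\cdots\ge y_{(n)}$ be the ranked coordinates of $y$. Summation by parts and (1.2) give

$$(3.3)\qquad \tilde y\cdot\big(\gamma v+G(y)\big)=\sum_{k=1}^ng_ky_{(k)}=\sum_{k=1}^{n-1}(g_1+\cdots+g_k)\big(y_{(k)}-y_{(k+1)}\big)\le-c\rho(y).$$

The function $N(y):=(a^2+\|\tilde y\|^2)^{1/2}$ has gradient $\tilde y/N(y)$, and $\partial^2N/\partial y_\ell^2\le1/a$ for every $\ell$. Since $\|\tilde y\|\le\sqrt n\,\rho(y)$, we have $N(y)\le\sqrt{n+1}\,\rho(y)$ whenever $\rho(y)\ge a$. Itô's rule therefore yields

$$(3.4)\qquad dN(Y(t))\le\Big(\frac V{2a}-\kappa\,\mathbb 1_{\{\rho(Y(t))\ge a\}}\Big)\,dt+dM(t),$$

where $M$ is a continuous martingale with $M(0)=0$ and $\langle M\rangle(T)\le VT$. By a time change and the strong law for Brownian motion, $M(T)/T\to0$ a.s. Now integrate (3.4) over $[0,T]$, use $N\ge0$, and divide by $\kappa T$. $\square$

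PROOF OF THEOREM 2.1. We may assume $|h|\le1/2$. The function $f:=h-h\circ\theta$ is odd, and $|f|\le1$. For $a>0$ put

$$f_a(y):=f(y)\,\mathbb 1_{\{|y_i-y_j|<a\}}.$$

Lemma 3.2 applies to $e^{-\lambda a}f_a$, while $|f-f_a|\le\mathbb 1_{\{\rho\ge a\}}$. With Lemma 3.3 we obtain

$$\limsup_{T\to\infty}\Big|\frac1T\int_0^Tf(Y(t))\,dt\Big|\le\frac V{2\kappa a}\qquad\text{a.s.}$$

Letting $a\to\infty$ through the integers shows that the time average of $h-h\circ\theta$ tends to zero a.s. This holds for every bounded Borel $h$ and every transposition $\theta$.

Any $p\in\Sigma_n$ is a product $\theta_1\cdots\theta_m$ of transpositions, and

$$(3.5)\qquad h-h\circ p=\sum_{\ell=1}^m(h_\ell-h_\ell\circ\theta_\ell),\qquad h_\ell:=h\circ\theta_1\circ\cdots\circ\theta_{\ell-1}.$$

So the time average of $h-h\circ p$ tends to zero as well. Averaging over $p$ gives (2.5).

Finally, suppose $y$ has distinct coordinates. Exactly one of its $n!$ rearrangements realizes a given ranking, and exactly $(n-1)!$ of them give rank $k$ to name $i$. The corresponding indicator functions thus have $\bar h(y)=1/n!$ and $\bar h(y)=1/n$, respectively. In view of (2.3), the remaining assertions follow from (2.5). $\square$

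**4. Market weights, growth rates and fluctuations.** The same estimates give two further results of [2], and a quantitative form of the theorem.

REMARK 4.1 (Average market weights). The market weight of the $i$th stock is $\mu_i(t)=h(Y(t))$, where $h(y)=e^{y_i}/\sum_\ell e^{y_\ell}$. Here $\bar h\equiv1/n$, so (2.5) gives

$$\lim_{T\to\infty}\frac1T\int_0^T\mu_i(t)\,dt=\frac1n\qquad\text{a.s.}$$

This is relation (N.1) in the note added in proof to [2].

REMARK 4.2 (A common growth rate). Dropping the negative term in (3.4) gives $\limsup_{T\to\infty}\|\widetilde Y(T)\|/T\le V/(2a)$ a.s. for every $a>0$. Hence $\widetilde Y(T)/T\to0$. The average $\frac1n\sum_\ell Y_\ell$ is a Brownian motion with drift $\gamma$, so

$$\lim_{T\to\infty}\frac{Y_i(T)}T=\gamma\qquad\text{a.s.},\qquad i=1,\dots,n.$$

This is relation (2.7) of [2], proved there with collision local times. Like that proof, the present one needs only weak inequalities in (1.2).

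REMARK 4.3 (The strict inequalities). Theorem 2.1 itself can fail under weak inequalities. If $n=2$ and $g_1=g_2=0$, then $Y_1-Y_2$ is a Brownian motion without drift. The fraction of time spent in first place by either stock then converges in distribution to the arcsine law.

Ichiba, Pal and Shkolnikov [5] obtain fluctuation bounds for additive functionals from functional inequalities, when the variances are constant or linear in the rank. For the functionals in (2.5), reflection gives a mean-square bound with no restriction on the volatilities.

PROPOSITION 4.4. *Assume* (1.2). *There is a constant $C$, depending only on $\bar y$ and the parameters of the model, such that for all Borel $h$ with $|h|\le1$ and all $T\ge1$,*

$$\mathbb E\bigg[\Big(\frac1T\int_0^T(h-\bar h)(Y(t))\,dt\Big)^2\bigg]\le\frac CT.$$

## APPENDIX

PROOF OF PROPOSITION 4.4. By (3.5) and Minkowski's inequality, it suffices to show that $\mathbb E[A(T)^2]\le CT$ when $f$ is odd and $|f|\le1$. Identity (3.1) holds for every such $f$. With $L_s:=(\tau_s\wedge T)-s$, it gives

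$$(\mathrm A.1)\qquad \mathbb E[A(T)^2]\le2\int_0^T\mathbb E[L_s]\,ds.$$

Take $a=V/\kappa$, and split the interval $[s,\tau_s\wedge T]$ according to the size of $\rho(Y(t))$. By (3.2), the expected time during which $\rho<a$ is at most $e^{\lambda a}$. By (3.4), the expected time during which $\rho\ge a$ is at most $\kappa^{-1}\mathbb E[N(Y(s))]+\frac12\mathbb E[L_s]$. Since $L_s\le T$ and $N\le a+\sqrt n\,\rho$, adding these bounds and rearranging gives

$$(\mathrm A.2)\qquad \mathbb E[L_s]\le2e^{\lambda a}+\frac2\kappa\Big(a+\sqrt n\,\mathbb E[\rho(Y(s))]\Big).$$

By Itô's rule and (3.3), the drift of $\|\widetilde Y\|^2$ is at most $V-2c\rho(Y)$. Its local martingale part is a true martingale, because the coefficients of (2.1) are bounded. Hence

$$(\mathrm A.3)\qquad 2c\int_0^T\mathbb E[\rho(Y(s))]\,ds\le\|\widetilde Y(0)\|^2+VT.$$

Combining (A.1)–(A.3) completes the proof. $\square$
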